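# Broadcast Channels with Cooperating Decoders Beyond Physical Degradedness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the discrete memoryless broadcast channel with a noiseless conference link from the stronger receiver to the weaker one. Dabora and Servetto showed that decode-and-forward attains the capacity region when the channel is physically degraded. We extend their theorem to all more capable channels. There is a channel constant $\alpha^*\in[0,1]$, zero exactly for physically degraded channels, such that decode-and-forward is optimal wherever its rate grows with the link capacity at slope at least $\alpha^*$. Earlier extensions to such channels require slope one. For a single message and an optimal input of full support, the condition is also necessary. We give a single-letter bound on $\alpha^*$. For positive channels with conditionally independent outputs, we show that $\alpha^*<1$ if and only if the channel is strictly more capable. This gives the capacity in regimes where the cut-set bound is strictly loose. We also prove a conjecture of Le Gouic, Steinberg and Wigger, and show that no finite-letter version of the best known relaying bound equals the capacity of Cover's symmetric relay channel.

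## I. Introduction

### A. Motivation

A receiver that can decode its neighbor's message has a simple way to help: it forwards a hash of that message. This is decode-and-forward (DAF). It is optimal when the neighbor observes a noisy copy of the helper's own observation. Separate receivers usually have separate noises, however, and then the helper might do better by describing what it observed. We ask when DAF remains exactly optimal in that situation.

### B. The Broadcast Channel with Cooperating Receivers

Dabora and Servetto [1] found the capacity region of the physically degraded broadcast channel (BC) with a conference link. Liang and Veeravalli [2] treated a wireless version. Capacity is also known for degraded message sets with one-sided cooperation [3] and for several semi-deterministic classes [4], [5]. Farsani and Yu [5] gave general inner and outer bounds.

The closest work is by Le Gouic, Steinberg and Wigger [6], who improve an earlier result for strongly less noisy channels. For certain more capable channels, they prove that DAF is optimal where its sum-rate constraint is inactive. At those points each additional conference bit adds a full bit of rate. For the Gaussian BC they conjecture that DAF is suboptimal at the remaining boundary points.

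### C. Cooperative Broadcast and the Relay Channel

When the helper has no message of its own, the model is the primitive relay channel, whose capacity is open. The best known lower bound combines the two schemes of Cover and El Gamal [7]; see [5]. Aleksic, Razaghi and Yu [8] found a capacity below the cut-set bound, for a relay that observes only noise. Upper bounds that improve on the cut-set bound appear in [9]–[11].

Our converse uses the telescoping identity and auxiliary variable of El Gamal, Gohari and Nair [11]. For a single message, our single-letter bound is a linearization of their Proposition 1. What we add is the extension to two messages, the proof that the linearization is nontrivial and gives exact capacities, and the matching coding results.

### D. Main Contributions and Organization

- Theorem 1 gives a converse for every more capable BC. It contains the capacity theorem of [1] (the case $\alpha^*=0$) and the discrete-channel results of [6] (the case of slope one). Proposition 1 proves the conjecture of [6].
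- Theorem 2 shows that $\alpha^*$ is the exact threshold for a single message.
- Theorem 3 determines when $\alpha^*<1$. Corollary 1 then gives capacities strictly below the cut-set bound. Corollary 2 gives the exact first-order value of the link when the receivers have identical marginals.

We do not determine the whole capacity region of a non-degraded channel. Section II fixes the model. Sections III, IV and V present the three theorems, and Section VI lists what remains open.

## II. Definitions and Notations

Alphabets are finite and logarithms are natural. We write $I(p;W)$ for the mutual information of channel $W$ with input $p$, and
$$D(T\|W|p)=\sum_xp(x)D\big(T(\cdot|x)\|W(\cdot|x)\big).$$
The binary entropy is $h$, and $a^+=\max\{a,0\}$.

The stronger receiver, $R_{x1}$, observes $Z$. The weaker receiver, $R_{x2}$, observes $Y$. The channel is $W(z,y|x)$. Its marginals $W_1(z|x)$ and $W_2(y|x)$ have capacities $C_1>0$ and $C_2$.

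**Definition 1.** The channel is *physically degraded* if $W(y|x,z)$ does not depend on $x$. It is *more capable* if $I(p;W_1)\ge I(p;W_2)$ for all $p$. A more capable channel is *strictly more capable* if
$$\eta:=\sup_{p:\,I(p;W_1)>0}\frac{I(p;W_2)}{I(p;W_1)}<1 .$$
The channel is *positive* if $w:=\min W(z,y|x)>0$.

**Definition 2.** A *code* maps independent uniform messages $M_1,M_2$ of rates $R_1,R_2$ to $X^n$. Receiver $R_{x1}$ decodes $M_1$ from $Z^n$ and sends a conference message $J(Z^n)$ with at most $e^{nC}$ values. Receiver $R_{x2}$ decodes $M_2$ from $(J,Y^n)$. As in [1, Theorem 1], there is no reverse link. The capacity region is the closure of the set of rate pairs attainable with vanishing average error probability. For $0\le R_1\le C_1$, let $c(R_1,C)$ be the largest $R_2$ in this region.

By time sharing, $c$ is concave.

**Definition 3.** The *DAF rate* is
$$r(R_1,C)=\max_{p(u,x)}\min\left\{\begin{array}{l}I(U;Y)+C\\ I(U;Y)+I(X;Z|U)+C-R_1\\ I(X;Z)-R_1\end{array}\right\},\tag{1}$$
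where $U$ takes at most $|\mathcal X|+1$ values. For $C>0$, let $\lambda(R_1,C)\in[0,1]$ be the left derivative of $r$ in $C$.

The function $r$ is 1-Lipschitz in each real argument. It is concave, since a time-sharing variable can be included in $U$. For a physically degraded channel, (1) describes the region of [1, Theorem 1], written with rate transfer between the users. Taking $U=X$ gives
$$r(0,C)=\max_p\min\{I(p;W_2)+C,\ I(p;W_1)\}.\tag{2}$$

**Definition 4.** A *test* consists of a length $m$, a distribution $P$ for $X^m$, and a channel from $Z^m$ to a finite variable $J$. Its *gain* and *cost* are
$$G=I(X^m;J,Y^m)-I(X^m;Z^m),\qquad \delta=I(J;Z^m|X^m,Y^m).$$
The constant $\alpha^*$ is the least $a\in[0,1]$ such that $G\le a(G+\delta)$ for every test.

**Definition 5.** A *tilt* is a channel $T(z|x)$ that vanishes wherever $W_1$ does. Put $\tilde T(y|x)=\sum_zT(z|x)W(y|x,z)$ and
$$\Gamma=I(p;\tilde T)-I(p;T),\qquad \Delta=D(T\|W_1|p)-D(\tilde T\|W_2|p).$$
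Data processing gives $\Delta\ge0$. The constant $\alpha$ is the least $a\in[0,1]$ such that $\Gamma\le a(\Gamma+\Delta)$ for all $p$ and $T$.

Thus $\Gamma\le\kappa\Delta$ for all $p,T$ implies $\alpha\le\kappa/(1+\kappa)$. If $W=W_1\times W_2$, then $\tilde T=W_2$ and $\Delta=D(T\|W_1|p)$.

## III. Capacity Results for the More Capable Broadcast Channel with Cooperating Receivers

**Theorem 1.** *Let $W$ be more capable. For $0\le R_1\le C_1$ and $C\ge0$,*
$$r(R_1,C)\le c(R_1,C)\le\max_{0\le t\le C}\big\{r(R_1,C-t)+\alpha^*t\big\}.\tag{3}$$
*In particular, $c(R_1,C)=r(R_1,C)$ in each of the following cases:*

*(a) $C>0$ and $\lambda(R_1,C)\ge\alpha^*$;*

*(b) $0<R_1<C_1$, and $r(\cdot,C)$ has a supporting line at $R_1$ of slope at least $-(1-\alpha^*)$.*

*Moreover $\alpha^*\le\alpha$, and each constant is zero if and only if $W$ is physically degraded.*

In words, link capacity not spent on DAF is worth at most $\alpha^*$ per unit. The theorem also holds with a common message, after replacing $R_2$ by $R_0+R_2$. Indeed, the converse applies to the pair $(M_0,M_2)$, and in the achievability proof $R_{x1}$ decodes everything.

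### A. Achievability Proof

This is the known scheme of [1], [3], [6]. Fix $p(u,x)$, let $R_2\ge0$ be at most the minimum in (1), and put
$$S=\max\{R_2,\ R_1+R_2-I(X;Z|U)\}.$$
Use a superposition code, with an arbitrarily small backoff in the rates. The cloud centers have rate $S$ and carry $M_2$ and part of $M_1$. The satellites carry the rest of $M_1$.

The satellite rate is at most $I(X;Z|U)$ and the total rate is at most $I(X;Z)$, so $R_{x1}$ decodes both layers. It sends a random bin index, of rate $C$, of the cloud center. Since $S\le I(U;Y)+C$, receiver $R_{x2}$ finds the cloud center in that bin.

### B. Converse Proof

Consider codes with vanishing error probability, and let $\hat M_1$ be the estimate at $R_{x1}$. We add this estimate to the conference message, putting $J'=(J,\hat M_1)$. The distribution of $X^n$ and the function $J'$ form a test. Let $G$ be its gain and $\delta=H(J'|X^n,Y^n)$ its cost.

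Both messages can be decoded from $(J',Y^n)$, so Fano's inequality gives
$$n(R_1+R_2)\le I(X^n;J',Y^n)+o(n)=I(X^n;Z^n)+G+o(n).\tag{4}$$
Also $H(\hat M_1|X^n)\le H(\hat M_1|M_1)=o(n)$. Hence
$$H(J|M_2,Y^n)\ge H(J|X^n,Y^n)\ge\delta-o(n),$$
and therefore
$$nR_2\le I(M_2;J,Y^n)+o(n)\le I(M_2;Y^n)+nC-\delta+o(n).\tag{5}$$
For the first message,
$$nR_1\le I(X^n;Z^n|M_2)+o(n).\tag{6}$$

Next we bound $G+\delta$. We have $H(J'|Y^n)\le nC+H(M_1|Y^n)+o(n)$ and $H(M_1|Z^n)=o(n)$. Thus
$$\begin{aligned}G+\delta&=I(X^n;Y^n)+H(J'|Y^n)-I(X^n;Z^n)\\&\le nC+I(X^n;Y^n|M_1)-I(X^n;Z^n|M_1)+o(n)\\&\le nC+o(n).\end{aligned}$$
The last step holds because the $n$-fold product of a more capable channel is more capable [12].

Put $t=(G+\delta)/n$ if $G>0$, and $t=0$ otherwise. By Definition 4,
$$G\le\alpha^*nt,\qquad\delta\ge(1-\alpha^*)nt,\qquad 0\le t\le C+o(1).\tag{7}$$

The remaining single-letterization is standard [13]. With $U_i=(M_2,Z^{i-1},Y_{i+1}^n)$,
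$$\begin{aligned}I(M_2;Y^n)&\le\sum_i\big[I(U_i;Y_i)-I(Z^{i-1};Y_i|M_2,Y_{i+1}^n)\big],\\ I(X^n;Z^n|M_2)&\le\sum_i\big[I(X_i;Z_i|U_i)+I(Y_{i+1}^n;Z_i|M_2,Z^{i-1})\big].\end{aligned}$$
When these are added, the last terms cancel by the Csiszár sum identity. Let $Q$ be uniform on $\{1,\dots,n\}$, and put $U=(U_Q,Q)$ and $X=X_Q$. Then (4)–(7) give, up to $o(1)$,
$$\begin{aligned}R_2-\alpha^*t&\le I(U;Y)+C-t,\\ R_1+R_2-\alpha^*t&\le I(U;Y)+I(X;Z|U)+C-t,\\ R_1+R_2-\alpha^*t&\le I(X;Z).\end{aligned}$$
So $R_2\le r(R_1,C-t)+\alpha^*t+o(1)$, which proves (3).

In case (a), concavity gives $r(R_1,C-t)\le r(R_1,C)-\alpha^*t$. In case (b), comparing the three terms of (1) gives
$$r(R_1,C-t)\le r(R_1-t,C)-t\le r(R_1,C)-\alpha^*t.$$
In both cases the maximum in (3) is attained at $t=0$.

### C. Proof of the Single-Letter Bound

Take any test. Following [11], put $V_i=(J,Z^{i-1},Y_{i+1}^m)$. The Markov chain $J-Z^m-(X^m,Y^m)$ gives
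$$G=I(X^m;Y^m|J)-I(X^m;Z^m|J),\qquad\delta=I(J;Z^m|X^m)-I(J;Y^m|X^m).$$
Adding these and telescoping,
$$\begin{aligned}G+\delta&=H(Y^m|J)-H(Z^m|J)+H(Z^m|X^m)-H(Y^m|X^m)\\&=\sum_i\big[H(Y_i|V_i)-H(Z_i|V_i)+H(Z_i|X_i)-H(Y_i|X_i)\big]\\&=\sum_i(\Gamma_i+\Delta_i),\end{aligned}$$
where
$$\Gamma_i=I(X_i;Y_i|V_i)-I(X_i;Z_i|V_i),\qquad\Delta_i=I(V_i;Z_i|X_i)-I(V_i;Y_i|X_i).$$

We have $V_i-(X_i,Z_i)-Y_i$. So, given $V_i=v$, the channel from $X_i$ to $Z_i$ is a tilt $T_v$, and the channel from $X_i$ to $Y_i$ is $\tilde T_v$. The quantities $\Gamma_i$ and $\Delta_i$ are the averages over $v$ of $\Gamma$ and $\Delta$. Hence $(1-\alpha)(\Gamma_i+\Delta_i)\le\Delta_i$.

The same Markov chain gives $\Delta_i=I(V_i;Z_i|X_i,Y_i)$. By memorylessness,
$$\delta=\sum_iI(J,X^m,Y^m,Z^{i-1};Z_i|X_i,Y_i)\ge\sum_i\Delta_i .$$
Therefore $(1-\alpha)(G+\delta)\le\delta$, which says that $\alpha^*\le\alpha$.

If $W$ is physically degraded, then $\Gamma\le0$ by data processing, so $\alpha=0$. Conversely, suppose $\alpha^*=0$. The test $m=1$, $J=Z$ shows that $I(X;Y|Z)=0$ for every input, so $W$ is physically degraded. ∎

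### D. Discussion

The points treated in [6] have $\lambda=1$. At the other extreme is the face $R_1+R_2=C_1$, where DAF leaves part of the link unused. The next result shows that this face is suboptimal whenever full cooperation raises the capacity. Its proof mixes DAF with compression, an idea also used in [14].

**Proposition 1.** *Suppose $\max_pI(X;Z,Y)>C_1$ and $R_1<C_1$. If $c(R_1,C')\ge C_1-R_1$ for some $C'<C$, then $c(R_1,C)>C_1-R_1$. This also holds for the Gaussian BC with a power constraint.*

*Proof.* For a large finite $C''>C$, forwarding $Z$, or a fine quantization of it, gives $c(0,C'')>C_1$. Time sharing with the pair $(C_1,0)$ gives $c(R_1,C'')>C_1-R_1$. Now use the concavity of $c(R_1,\cdot)$ on $[C',C'']$. ∎

**Comment 1.** Let $C>0$ and $C_1-C<R_1<C_1$. Then $r(R_1,C')=C_1-R_1$ for $C'=C_1-R_1<C$, so Proposition 1 applies. Hence the *whole* DAF region can be optimal only if $\max_pI(X;Z,Y)=C_1$. If $W_1$ has an optimal input of full support, this is equivalent to physical degradedness.

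**Comment 2.** Consider the Gaussian BC with signal-to-noise ratios $s_1>s_2$ and $0<C\le C_1-C_2$. It is shown in [6] that DAF is optimal for $R_1\le R_{1,\mathrm{th}}(C)$, where the threshold is continuous and decreasing in $C$. Beyond the threshold, the DAF boundary is $R_1+R_2=C_1$. The authors conjecture that these further points are interior to the capacity region.

If $R_{1,\mathrm{th}}(C)<R_1<C_1$, then by continuity $(R_1,C_1-R_1)$ is achievable with some $C'<C$. Proposition 1 therefore proves the conjecture. The only exceptions are unavoidable: the endpoint $(C_1,0)$, and the noise correlation $\sqrt{s_2/s_1}$, at which the channel is physically degraded.

## IV. The Exact Threshold for a Single Message

**Theorem 2.** *Let $W$ be more capable and $C>0$. Suppose the maximum in (2) is attained by an input of full support. Then*
$$c(0,C)=r(0,C)\quad\Longleftrightarrow\quad\lambda(0,C)\ge\alpha^* .$$

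### A. Overview of Coding Strategy

We insert a test into a small fraction of the blocks of a DAF code. The other blocks are adjusted so that the overall input distribution does not change. The helper decodes everything except the contents of the special blocks, and describes those through $J$.

We use the following known lower bound [5, Section III], which builds on [7, Theorem 7]. For every $p(u,x)p(\hat z|u,z)$,
$$c(0,C)\ge\min\left\{\begin{array}{l}I(X;Y)+C-I(\hat Z;Z|U,X,Y)\\ I(U;Z)+I(X;\hat Z,Y|U)\\ I(U;Z)+I(X;Y|U)+C-I(\hat Z;Z|U,X,Y)\end{array}\right\}.\tag{8}$$
Its *$m$-letter version* is obtained by applying it to $W^m$ with link capacity $mC$ and dividing by $m$.

### B. Details of Coding Strategy

**Lemma 1.** *Let $p$ have full support. Take a test $(m,P,J)$, and put $e_P=I(P;W_1^m)-I(P;W_2^m)$. For all small $\epsilon>0$ and all $C\ge 0$,*
$$c(0,C)\ge\min\Big\{I(p;W_2)+C-\tfrac{\epsilon\delta}m,\ \ I(p;W_1)+\tfrac{\epsilon G}m,\ \ I(p;W_1)+C-\tfrac{\epsilon(\delta+e_P)}m\Big\}.$$

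*Proof.* Choose $\epsilon$ so small that $p^m-\epsilon P\ge0$.

- With probability $\epsilon$, let $U$ be a special symbol, draw $X^m$ from $P$, and put $\hat Z=J$.
- Otherwise, draw $X^m$ from $(p^m-\epsilon P)/(1-\epsilon)$, put $U=X^m$, and let $\hat Z$ be constant.

Then $X^m\sim p^m$, so $I(U;Z^m)=mI(p;W_1)-\epsilon I(P;W_1^m)$. Every term of (8) conditioned on $U$ equals $\epsilon$ times its value under the test. Substitute into the $m$-letter version of (8). ∎

### C. Proof of Theorem 2

Sufficiency is Theorem 1(a). For necessity, suppose $\lambda:=\lambda(0,C)<\alpha^*$. Choose a test with $G>0$ and $\rho:=G/(G+\delta)>\lambda$. Let $p$ be an optimal input of full support.

If $I(p;W_2)+C<I(p;W_1)$, then $r(0,\cdot)$ has right derivative one at $C$. This forces $\lambda=1$, which is impossible. Hence
$$r(0,C)=I(p;W_1)\le I(p;W_2)+C.$$

Apply Lemma 1 with link capacity $C+s$, where $s=\epsilon(G+\delta)/m$. Since $C>0$, the third term is inactive for small $\epsilon$. We obtain
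$$c(0,C+s)\ge r(0,C)+\rho s.$$
Now fix $\lambda'\in(\lambda,\rho)$. For small $t>0$ we have $c(0,C-t)\ge r(0,C)-\lambda't$. By concavity,
$$c(0,C)\ge r(0,C)+\frac{st}{s+t}(\rho-\lambda')>r(0,C).\qquad∎$$

## V. Channels with a Threshold Below One

Theorem 1 goes beyond the case $\lambda=1$ when $\alpha^*<1$. We now determine when this happens. Put
$$\omega=\max_{x,x',z}D\big(W(\cdot|x,z)\|W(\cdot|x',z)\big),\qquad d=\min_{x\ne x'}\|W_1(\cdot|x)-W_1(\cdot|x')\|_1 .$$

**Theorem 3.** *Let $W$ be positive and more capable.*

*(a) If $\eta<1$, then $\alpha^*\le\alpha<1$. More precisely,*
$$\frac{\alpha}{1-\alpha}\le\min\left\{\frac2{w^3(1-\eta)},\ \frac{72\,\omega}{d^2w^3(1-\eta)^2}\right\},$$
*where the second term is omitted if $d=0$.*

*(b) If $\eta=1$ and $W=W_1\times W_2$, then $\alpha^*=\alpha=1$.*

Part (a) covers every positive channel that is stochastically degraded through a positive kernel. Its second bound vanishes with $\omega$, which measures the departure from physical degradedness. Part (b) is proved in Appendix A.

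### A. Proof of Part (a)

Fix $p$ and $T$. Write $I_j=I(p;W_j)$, $D=D(T\|W_1|p)$ and $\tilde D=D(\tilde T\|W_2|p)$.

Each kernel $W(y|x,z)$ has entries at least $w$. It is therefore a mixture that gives weight at least $w$ to a fixed output distribution. Joint convexity of divergence gives $\tilde D\le(1-w)D$, so
$$\Delta\ge wD.\tag{9}$$

Let $q_j$ be the output distribution of $W_j$ under $p$. Put
$$f_j(x,\cdot)=\log\frac{W_j(\cdot|x)}{q_j(\cdot)},\qquad a_j(x)=D(W_j(\cdot|x)\|q_j).$$
All these probabilities are at least $w$. Pinsker's inequality then gives
$$\|f_j(x,\cdot)\|_\infty\le\frac{\|W_j(\cdot|x)-q_j\|_1}{2w}\le\frac{\sqrt{2a_j(x)}}{2w}.\tag{10}$$

The two variational formulas for mutual information give
$$I(p;T)\ge\mathbb E_{p,T}f_1,\qquad I(p;\tilde T)\le\tilde D+\mathbb E_{p,\tilde T}f_2 .$$
By (10), Pinsker's inequality and Cauchy–Schwarz,
$$|\mathbb E_{p,T}f_1-I_1|\le\frac{\sqrt{DI_1}}w,\qquad|\mathbb E_{p,\tilde T}f_2-I_2|\le\frac{\sqrt{\tilde DI_2}}w .$$
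Since $\tilde D\le D$ and $I_2\le\eta I_1$,
$$\Gamma\le-(1-\eta)I_1+\frac2w\sqrt{DI_1}+D.\tag{11}$$
Maximizing over $I_1$ gives $\Gamma\le2D/(w^2(1-\eta))$. With (9), this is the first bound.

For the second bound, we may assume $\Gamma>0$. Let $x_0$ be a most likely input. Under the tilted distribution,
$$\Gamma\le I(X;Y|Z)\le\omega(1-p(x_0)).$$
Pinsker's inequality and the triangle inequality give
$$I_1\ge\frac18\sum_{x,x'}p(x)p(x')\|W_1(\cdot|x)-W_1(\cdot|x')\|_1^2\ge\frac{d^2}8(1-p(x_0)).$$
So $\Gamma\le8\omega I_1/d^2$. By (11), $\Gamma>0$ forces $\sqrt{D/I_1}>w(1-\eta)/3$. Combining these two facts with (9) proves the second bound. ∎

### B. Special Cases

For $R_1=0$, the cut-set bound is
$$\max_p\min\{I(X;Y)+C,\ I(X;Z,Y)\}.$$
The outer bound of [5, Theorem 1] reduces to it.

**Corollary 1.** *Let $W$ be positive, strictly more capable and not physically degraded. Suppose $W_2$ has a unique optimal input $p_2$, which has full support and is not optimal for $W_1$. Put $C^\circ=I(p_2;W_1)-C_2$. Then, for all $C$ in some interval $(C^\circ,C^\circ+\epsilon)$, we have $c(0,C)=r(0,C)$, and this value is strictly below the cut-set bound.*

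*Proof.* Move $p_2$ by a fraction $s$ toward an optimal input of $W_1$. Then $I(\cdot;W_1)$ rises at least linearly in $s$, while $I(\cdot;W_2)$ falls by $o(s)$. So $r(0,\cdot)$ has right derivative one at $C^\circ$. The right derivative of a concave function is right-continuous. Hence $\lambda(0,C)>\alpha$ just above $C^\circ$, and Theorem 1 applies.

By uniqueness of $p_2$, we have $r(0,C)<C_2+C$ for $C>C^\circ$. Since $I(X;Y|Z)>0$ under $p_2$, the cut-set bound equals $C_2+C$ just above $C^\circ$. ∎

The next corollary concerns Cover's symmetric relay model [9]. It includes two independent, identical binary symmetric channels.

**Corollary 2.** *Let $W=W_1\times W_2$ be positive, with $W_1=W_2$. Then*
$$c(0,C)=C_1+C-o(C)\qquad\text{as }C\downarrow0 .$$
*The $m$-letter version of (8) is at most $C_1+(1-w^m)C$. Hence, for every $m$, it is strictly below capacity for all small $C>0$.*

*Proof.* Restrict the input alphabet to the support of an optimal input $p$. Theorem 3(b) provides tests with $\rho=G/(G+\delta)$ arbitrarily close to one. Here $e_P=0$, so Lemma 1 with $C=\epsilon(G+\delta)/m$ gives $c(0,C)\ge C_1+\rho C$ for small $C$. The cut-set bound gives $c(0,C)\le C_1+C$.

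For the second claim, consider (8) for $W^m$. Put $\gamma=I(X^m;\hat Z|U)$ and $\delta'=I(\hat Z;Z^m|U,X^m)$. The first term of (8) is at most $mC_1+mC-\delta'$. Since $I(U;Z^m)=I(U;Y^m)$, the second is at most $mC_1+\gamma$.

We have $p(x^m|z^m,u)\ge w^mp(x^m|u)$. The mixture argument used for (9) then gives
$$\gamma\le(1-w^m)I(Z^m;\hat Z|U)=(1-w^m)(\gamma+\delta').$$
Averaging the two terms with weights $1-w^m$ and $w^m$ gives at most $mC_1+(1-w^m)mC$. ∎

### C. An Example

Positivity is not necessary for $\alpha<1$. Let $W=W_1\times W_2$, where $W_1$ erases its input with probability $\theta\in(0,1)$. A tilt erases $x$ with some probability $t_x$, and
$$I(p;T)\ge\sum_xp(x)(1-t_x)\log\frac1{p(x)}.$$
Minimizing over each $t_x$ gives
$$I(p;T)+\kappa D(T\|W_1|p)\ge F_\kappa(p):=-\kappa\sum_xp(x)\log\big(\theta+(1-\theta)p(x)^{1/\kappa}\big).\tag{12}$$
Hence $\alpha\le\kappa/(1+\kappa)$ whenever $I(p;W_2)\le F_\kappa(p)$ for all $p$. For $\kappa\le1$,
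$$F_\kappa(p)\ge\kappa(1-\theta)\Big(1-\sum_xp(x)^2\Big).$$

Take $\mathcal X=\{0,1,2,3\}$ and $\theta=1/4$. Let $Y$ be the bit $\mathbf 1\{X=0\}$ flipped with probability $1/4$. This channel is stochastically degraded but not physically degraded. With $\pi=p(0)$, convexity of divergence gives
$$I(p;W_2)\le\pi(1-\pi)\log3,$$
while $1-\sum_xp(x)^2\ge2\pi(1-\pi)$. So $\kappa=\frac23\log3$ works, and $\alpha<0.43$.

In (2) it is optimal to give the three nonzero inputs equal probability. The two mutual informations are then
$$I_1(\pi)=\tfrac34\big[h(\pi)+(1-\pi)\log3\big],\qquad I_2(\pi)=h\big(\tfrac14+\tfrac\pi2\big)-h\big(\tfrac14\big).$$
For $\pi\in(\frac14,\frac12)$ and $C=I_1(\pi)-I_2(\pi)$, we have $r(0,C)=I_1(\pi)$ and $\lambda=|I_1'|/(|I_1'|+I_2')$. This slope increases with $\pi$ and exceeds $0.48$ at $\pi=0.3$. Theorem 1 therefore gives
$$c\big(0,\,I_1(\pi)-I_2(\pi)\big)=I_1(\pi),\qquad0.3\le\pi\le0.5 .$$

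The cut-set bound is tight only up to $C\approx0.801$ in this range, whereas the formula gives the capacity up to $C\approx0.924$. At the latter point the capacity is $1.0349\ldots$, and the input with $\pi=0.35$ shows that the cut-set bound exceeds $1.043$. Since $\lambda>\alpha$ strictly, DAF stays optimal at these link capacities for all small $R_1>0$, by continuity and concavity of $r$.

The single-letter constant can be asymptotically exact, as Appendix B shows.

**Proposition 2.** *Let $W=W_1\times W_2$ have binary input, and let $W_1$ erase with probability $\theta\in(0,1)$. With probability $b$, let $Y$ be the output of a fixed positive channel $V$ of capacity $C_V>0$. Otherwise let $Y$ be an erasure. As $b\to0$,*
$$\alpha^*\sim\alpha\sim\frac{bC_V}{\log(1/\theta)} .$$

## VI. Conclusions

Physical degradedness is the zero of a constant $\alpha^*$ that bounds the value of conference bits not used for DAF. When $\alpha^*<1$, the DAF formula gives the capacity on a part of the boundary that the cut-set bound does not reach.

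Three questions remain. First, $\alpha^*$ is defined by tests of all lengths, and we do not know whether it always equals $\alpha$. Second, for $R_1>0$ we prove that $\lambda\ge\alpha^*$ is sufficient, but not that it is necessary. Third, where $\lambda<\alpha^*$ we have only the bounds (3). Corollary 2 shows that (8), at any fixed length, cannot close this gap in general.

## Appendix A. Proof of Theorem 3(b)

We construct tests with unbounded gain and bounded cost. The input is a random code with rate close to the helper's decoding threshold. The helper reports the codeword when it can decode, and reports a failure otherwise.

We keep the notation of Section V-A. Since $\eta=1$, we can choose a sequence of inputs $p$ and lengths $m$ with
$$s^2:=mI_1\to\infty,\qquad m(I_1-I_2)\to0 .$$

*1) Variance estimates.* By (10), $\operatorname{Var}f_j\le I_j/(2w^2)$.

Fix $x$ and put $f=f_1(x,\cdot)$. Under $W_1(\cdot|x)$ we have $\mathbb Ee^{-f}=1$, so the range of $f$ is at least $\|f\|_\infty$. Thus $\operatorname{Var}(f)\ge\frac w2\|f\|_\infty^2$. Also
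$$a_1(x)=\mathbb E[f-1+e^{-f}]\le\frac{\|f\|_\infty^2}{2w}.$$
Consequently,
$$\mathbb E\operatorname{Var}(f_1|X)\ge w^2I_1.\tag{13}$$

Next put $g=a_1-a_2-(I_1-I_2)$. It has mean zero under $p$, and $|g|\le2\log(1/w)$. For a small fixed $\epsilon\in(0,1)$, $p'=p(1-\epsilon g)$ is a distribution. Let $q_j'$ be its output distributions. Then
$$I(p';W_j)=\sum_xp'(x)a_j(x)-D(q_j'\|q_j),\qquad D(q_2'\|q_2)\le D(p'\|p)\le\epsilon^2\mathbb Eg^2 .$$
The channel is more capable, so $0\le I_1-I_2-(\epsilon-\epsilon^2)\mathbb Eg^2$. Therefore
$$m\operatorname{Var}(a_1-a_2)\to0.\tag{14}$$

*2) The Gaussian limit.* For i.i.d. inputs, put $A=\sum_if_1(X_i,Z_i)$ and $B=\sum_if_2(X_i,Y_i)$. Conditional independence and (14) give
$$\operatorname{Cov}(A,B)=m\operatorname{Var}a_1+o(s^2).$$
By (13), $\operatorname{Var}A\ge m\operatorname{Var}a_1+w^2s^2$. Both variances are $O(s^2)$, and the summands are bounded.

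By the Lindeberg theorem, along a subsequence $\big((A-s^2)/s,\,(B-s^2)/s\big)$ converges to a centered Gaussian pair $(N_1,N_2)$. The estimates above show that $\operatorname{Var}N_1>0$ and
$$N_2=\beta N_1+N',\qquad0\le\beta<1,$$
with $N'$ independent of $N_1$. Define
$$\varphi(\ell)=\mathbb E(\ell-N_1)^+-\mathbb E\big[\mathbf 1\{N_1\le\ell\}(\ell-N_2)^+\big].$$
Then
$$\frac{\varphi(\ell)}{\Pr(N_1\le\ell)}\ge(1-\beta)\,\mathbb E[\ell-N_1\mid N_1\le\ell]-\mathbb E\big((1-\beta)\ell-N'\big)^+ .$$
As $\ell\to-\infty$, the first term is of order $1/|\ell|$, and the second decays faster than any power. Fix $\ell$ with $\varphi(\ell)>0$.

*3) The test.* Draw $M=\lceil e^{s^2+\ell s}\rceil$ codewords independently from $p^m$, and put $L=\log M$. Transmit the codeword with a uniform index $K$. Let $A_k$ and $B_k$ be the sums above evaluated at codeword $k$, so that $A=A_K$ and $B=B_K$.

Set $J=k$ if $k$ is the only index with $A_k>L+\sqrt s$, and $J=0$ otherwise. Let $E$ be the event that a wrong index passes this threshold. For a wrong index $\mathbb Ee^{A_k}=1$, so $\Pr(E)\le e^{-\sqrt s}$.

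*4) Cost and gain.* All bounds below are averaged over codebooks. The cost satisfies
$$\delta\le H(J|K)\le\log3+Le^{-\sqrt s}=O(1).$$
The gain is $G=H(K|Z^m)-H(K|J,Y^m)$.

Let $P_Z$ be the output distribution of the code, and put $v=\log\big(q_1^m(Z^m)/P_Z(Z^m)\big)$. Then $\Pr(v>t)\le e^{-t}$, and
$$0\le-\log P(K|Z^m)=L-A-v.$$
Hence
$$H(K|Z^m)\ge\mathbb E(L-A)^+-1 .$$

We bound $H(K|J,Y^m)$ by the expected logarithmic loss of the sub-probability assignment
$$\tfrac13\big[\mathbf 1\{k=J\}+P(k|Y^m)+1/M\big].$$
If $J\ne K$, then either $E$ occurs or $A\le L+\sqrt s$. Condition on the transmitted codeword and both outputs. Jensen's inequality over the other codewords gives
$$\mathbb E\big[-\log P(K|Y^m)\,\big|\,X^m,Z^m,Y^m\big]\le\log(1+e^{L-B})\le\log2+(L-B)^+ .$$
Therefore
$$H(K|J,Y^m)\le\log6+Le^{-\sqrt s}+\mathbb E\big[\mathbf 1\{A\le L+\sqrt s\}(L-B)^+\big].$$

The normalized sums have bounded second moments, so these expectations, divided by $s$, converge to their Gaussian counterparts. The average gain is thus at least $(\varphi(\ell)-o(1))s\to\infty$, while the average cost is bounded. For every $\Lambda>0$, some codebook then has $G>\Lambda\delta$. Hence $\alpha^*=1$. ∎

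## Appendix B. Proof of Proposition 2

*Upper bound.* Fix $\xi>0$ and put $\kappa=(1+\xi)bC_V/\log(1/\theta)$. By (12), it suffices to show that $F_\kappa(p)\ge bI(p;V)$ for all $p$ when $b$ is small. Let $\pi=\min_xp(x)$.

If $\pi\ge\sqrt\kappa$, then $p(x)^{1/\kappa}\le e^{-1/\sqrt\kappa}$ for both inputs. So
$$F_\kappa(p)\ge\kappa\big(\log(1/\theta)-o(1)\big)\ge bC_V.$$

If $\pi<\sqrt\kappa$, the more likely input alone contributes at least
$$\tfrac\kappa2(1-\theta)(1-e^{-\pi/\kappa}),$$
which is at least a constant times $\min\{\pi,\kappa\}$. Since $V$ is positive, $bI(p;V)=O(\kappa\pi)$. This is smaller for small $b$, because $\kappa\pi\le\sqrt\kappa\min\{\pi,\kappa\}$.

*Lower bound.* Draw one bit from an optimal input of $V$ and repeat it $m$ times. Let $J$ be this bit if $Z^m$ reveals it, and an erasure otherwise. Then
$$G=\theta^mI(X^m;Y^m)\ge\theta^m\big(1-(1-b)^m\big)C_V,$$
$$\delta=h(\theta^m)\le\theta^m\big(m\log(1/\theta)+1\big).$$
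Taking $m=\lceil b^{-1/2}\rceil$ gives $\alpha^*\ge(1-o(1))\,bC_V/\log(1/\theta)$. Since $\alpha^*\le\alpha$, the two bounds prove the proposition. ∎
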